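\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Nn}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\qi}{\langle q_{\rm i}\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Waves generated by a floating object]{Shallow water waves generated by a floating object: the reachable space in every position and at every time}
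\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized shallow water equations in a tank, coupled with a floating body which moves vertically under a control force. For a centered body, Su and Tucsnak placed the reachable space between two spaces of symmetric states, and they left the other positions open. We determine the reachable space exactly, for every position of the body and every control time. If the body is not centered, the uncontrollable subspace has dimension $0$, $2$ or $4$, and all three values occur. The system is approximately controllable if and only if this dimension is $0$ and the control time is at least the time of a round trip through both parts of the tank. We also decide which spaces $\mathcal D(|A|^s)$, where $A$ is the generator, are reachable. The threshold is never below $s=2$, it equals $2$ for commensurable lengths and for almost all lengths, and it takes every value in $[2,\infty]$.
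\end{abstract}
\maketitle

{\bf Key words.} Shallow water equations, floating body, reachable space, minimal control time, small divisors, stabilizability.

{\bf 2020 AMS subject classifications.} 93B03, 93C20, 93D15, 76B15, 11J83.

\section{Introduction}

This work addresses the following question: a rigid body floats on water at rest in a tank and is pushed vertically; which waves can it produce in a given time? We work with the linearized shallow water model of Su and Tucsnak \cite{ST}, which is based on the formulation of Lannes \cite{Lannes} and is motivated by wave energy converters of point absorber type. Our contribution is a necessary and sufficient condition for a state to be reachable, with no assumption on the position of the body or on the control time. There are three steps:
\begin{itemize}
\item rewriting the system as two delay equations, only one of which contains the control;
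\item turning the other equation into a moment problem with explicit divisors;
\item counting the divisors which vanish and estimating the others.
\end{itemize}

The closest earlier result is \cite[Theorem 1.2]{ST}. For a centered body and a large enough time, it states that the reachable space contains the symmetric states of class $H^1$ and is contained in the symmetric states of finite energy. The description of the reachable space without symmetry is the main open question of \cite[Section 5]{ST}, and we know of no later work answering it. Other control problems for partially immersed structures are studied by Vergara-Hermosilla, Leugering and Wang \cite{VLW} (fixed obstacle, boundary control) and by Tucsnak and Xu \cite{TX} (viscous fluid, unbounded domain).

Our reduction leads to two strings driven by one input. For the classical version of that problem we refer to Tucsnak and Weiss \cite{TW00}, Avdonin and Tucsnak \cite{AT} and D\'ager and Zuazua \cite{DZ}. The form of the critical time and the role of Diophantine approximation are known from these works. There, however, commensurable lengths produce infinitely many uncontrollable modes. Here the inertia of the water under the body shifts the frequencies, and commensurable lengths become the best case. The description of waves in a tank by delays is used by Petit and Rouchon \cite{PR}. Exact reachable sets for strings carrying masses were found by Hansen and Zuazua \cite{HZ} and Avdonin and Edward \cite{AE}, and Riemann invariants and small divisors appear in the study of point sources on the line by Ammari and Sini \cite{AS}.

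\subsection{Notation}
The tank is $(-L,L')$ and the body lies above $[-l,l]$, with $L,L'>l$. The free surface lies above $\mathcal E=(-L,-l)\cup(l,L')$. We write $\zeta$ for the elevation, $q$ for the discharge, $\qi$ for the mean discharge under the body, $\delta$ for the displacement of the body and $u$ for the force. We set $\jump f=f(l)-f(-l)$ and $\langle f\rangle=\frac12(f(l)+f(-l))$. The model of \cite{ST} is
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t\zeta=-\partial_xq,\qquad \partial_tq=-gh_0\,\partial_x\zeta\qquad(x\in\mathcal E),\\
&\frac{\rm d}{{\rm d}t}\qi=-\frac{g}{2l\underline\alpha}\jump\zeta,\qquad
\underline M\,\ddot\delta=2\rho gl\,(\langle\zeta\rangle-\delta)+u,\\
&\langle q\rangle=\qi,\qquad \jump q=-2l\dot\delta,\qquad q(t,-L)=q(t,L')=0.
\end{aligned}\right.
\end{equation}
Here $g$ is gravity, $\rho$ the density and $h_0$ the depth. The positive constants $\underline\alpha$ and $\underline M$ depend on the body, whose bottom is even, but not on $L,L'$. The state is $z=[\zeta\ \ q\ \ \qi\ \ \delta\ \ \eta]^\intercal$, with $\eta=\dot\delta$, and we use the spaces
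\begin{align*}
X&=\Big\{z\in L^2(\mathcal E)^2\times\C^3\ \Big|\ \int_{\mathcal E}\zeta\dd x+2l\delta=0\Big\},\\
W&=\big\{z\in X\ \big|\ \zeta,q\in H^1(\mathcal E),\ \langle q\rangle=\qi,\ \jump q=-2l\eta,\ q(-L)=q(L')=0\big\}.
\end{align*}
The state reached from rest at time $\tau$ under $u\in L^2(0,\tau)$ is denoted by $\Phi_\tau u$. We put
\[
c=\sqrt{gh_0},\quad a=r_-=\frac{L-l}{c},\quad b=r_+=\frac{L'-l}{c},\quad \beta=\frac{g}{c\,l\underline\alpha},\quad \tau_*=2(a+b).
\]
With $z\in X$ we associate two \emph{profiles} $w_\pm\in L^2(0,2r_\pm)$. For $0<\theta<r_\pm$ and $x=\pm(l+c\theta)$, they are defined by
\[
w_\pm(\theta)=\zeta(x)\pm\frac{q(x)}c,\qquad w_\pm(2r_\pm-\theta)=\zeta(x)\mp\frac{q(x)}c .
\]
Thus $w_\pm(\theta)$ is the wave which left the body $\theta$ units of time ago. If $z\in W$, the profiles are of class $H^1$. Finally, $\widehat f(\omega)=\int f(\theta)e^{\ii\omega\theta}\dd\theta$, and $C$ denotes positive constants which may change from line to line.

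\subsection{Main results}
Consider the frequencies and the divisors
\[
\Lambda=\{\lambda\in\R\mid\lambda\tan(a\lambda)=\beta\},\qquad
\sigma_\lambda=e^{2\ii b\lambda}-e^{2\ii a\lambda},\qquad
\Lambda_0=\{\lambda\in\Lambda\mid\sigma_\lambda=0\}.
\]
Note that $|\sigma_\lambda|=2|\sin((b-a)\lambda)|$. The elements of $\Lambda_0$ are called \emph{resonant}. For $z\in W$ and $\lambda\in\Lambda$, let
\begin{equation}\label{dlam}
d_\lambda(z)=\int_0^{2a}w_-'(\theta)e^{\ii\lambda\theta}\dd\theta-\int_0^{2b}w_+'(\theta)e^{\ii\lambda\theta}\dd\theta-\frac{2\beta\jump\zeta}{\beta+\ii\lambda}.
\end{equation}
A sequence $p\in\ell^2(\Lambda)$ is \emph{admissible for $z$} if $\sigma_\lambda p_\lambda=d_\lambda(z)$ for all $\lambda\in\Lambda$. The states which have an admissible sequence form the space
\[
\Rr=\Big\{z\in W\ \Big|\ d_\lambda(z)=0\text{ for }\lambda\in\Lambda_0,\quad \sum_{\lambda\in\Lambda\setminus\Lambda_0}\frac{|d_\lambda(z)|^2}{\sin^2((b-a)\lambda)}<\infty\Big\}.
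\]
Given $z$ and an admissible $p$, we set
\begin{equation}\label{Gp}
G_p(\theta)=\frac{w_+(2b)}2+\sum_{\lambda\in\Lambda}\frac{\ii\, p_\lambda}{\lambda\nu_\lambda}e^{-\ii\lambda\theta},\qquad
\nu_\lambda=2a+\frac{2\beta}{\beta^2+\lambda^2}.
\end{equation}
The series converges in $H^1(0,2a)$ by Proposition \ref{basis} below. Our main result is the following.

\begin{thm}\label{main}
Let $L,L'>l$ be arbitrary.
\begin{enumerate}
\item If $\tau>\tau_*$, then $\Ran\Phi_\tau=\Rr$.
\item If $0<\tau\leq\tau_*$, then $z\in\Ran\Phi_\tau$ if and only if $z\in\Rr$ and, for some admissible $p$, the function equal to $w_+$ on $[0,2b]$ and to $G_p(\cdot-2b)$ on $(2b,\tau_*]$ is continuous and vanishes on $[\tau,\tau_*]$.
\item $\Ran\Phi_{\tau_*}$ equals $\Rr$ if $\Lambda_0\neq\emptyset$, and has codimension $2$ in $\Rr$ if $\Lambda_0=\emptyset$.
\end{enumerate}
\end{thm}

When $\Lambda_0=\emptyset$ there is only one admissible sequence, so (2) is an explicit test. The next result shows that, for a body which is not centered, there are never more than four free parameters. Let $\Nn$ be the orthogonal complement of $\Rr$ in $X$, for the energy inner product recalled in Section \ref{sec2}.

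\begin{thm}\label{approx}
Assume that $L\neq L'$.
\begin{enumerate}
\item We have $\dim\Nn=\#\Lambda_0\in\{0,2,4\}$. For any given body and depth, each value occurs for suitable $L,L'$. If $b/a\in\Q$, then $\dim\Nn\leq2$.
\item The closure of $\Ran\Phi_\tau$ in $X$ is $\Nn^\perp$ if $\tau\geq\tau_*$, and it has infinite codimension if $\tau<\tau_*$.
\end{enumerate}
In particular, \eqref{model} is approximately controllable in time $\tau$ if and only if $\Lambda_0=\emptyset$ and $\tau\geq\tau_*$.
\end{thm}

To measure regularity we use $X_s=\mathcal D(|A|^s)$, where $A$ is the generator of \eqref{model}. Thus $X_0=X$ and $X_1=W$.

\begin{thm}\label{regul}
Assume that $L\neq L'$ and $\tau>\tau_*$.
\begin{enumerate}
\item For $s\geq1$, we have $X_s\cap\Nn^\perp\subset\Ran\Phi_\tau$ if and only if
\begin{equation}\label{dioph}
\liminf_{\lambda\in\Lambda,\ \lambda\to\infty}\lambda^{s-1}\,|\sin((b-a)\lambda)|>0.
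\end{equation}
This never holds for $s<2$.
\item Let $2a=n_-T$ and $2b=n_+T$, with coprime integers $n_\pm\geq1$. Then \eqref{dioph} holds with $s=2$. Moreover, setting
\[
\Psi(\theta)=\sum_{j=0}^{n_--1}w_-(\theta+jT)-\sum_{j=0}^{n_+-1}w_+(\theta+jT)\qquad(0<\theta<T),
\]
we have
\[
\Ran\Phi_\tau=\big\{z\in W\cap\Nn^\perp\ \big|\ \Psi\in H^2(0,T),\ \ \Psi'(T)-\Psi'(0)=2\beta\jump\zeta\big\}.
\]
\item Fix $a$ and $\beta$. Let $s_*(b)\in[2,\infty]$ be the infimum of the $s$ satisfying \eqref{dioph}. Then $s_*(b)=2$ for almost every $b$. For $2<s<\infty$, the set $\{b\mid s_*(b)=s\}$ has Hausdorff dimension $2/s$. The set $\{b\mid s_*(b)=\infty\}$ is residual.
\end{enumerate}
\end{thm}

\begin{rmk}
For $L=L'$, let $S$ be the space of states with $\zeta$ even and $q$ odd. It is proved in \cite{ST} that $W\cap S\subset\Ran\Phi_\tau\subset X\cap S$ for $\tau>2a$. Corollary \ref{sym} shows that the first inclusion is an equality, and that it fails for $\tau\leq2a$. Hence moving the body slightly off center doubles the critical time and costs at least one derivative, but it removes all except at most four of the uncontrollable modes.
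\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec2} recalls the semigroup formulation and derives the delay equations. Section \ref{sec3} studies the frequencies $\Lambda$ and bounds the number of resonant ones. The three theorems are proved in Section \ref{sec4}. Section \ref{sec5} contains an application to feedback stabilization and some open problems.

\section{Some background on the linearized model and its travelling waves}\label{sec2}

We endow $X$ with the energy norm
\[
\|z\|^2=\frac{\rho g}2\|\zeta\|^2_{L^2}+\frac{\rho}{2h_0}\|q\|^2_{L^2}+\rho l\underline\alpha\,|\qi|^2+\rho gl|\delta|^2+\frac{\underline M}2|\eta|^2
\]
and write \eqref{model} as $\dot z=Az+Bu$, where $\mathcal D(A)=W$ and $Bu=[0\ \ 0\ \ 0\ \ 0\ \ u/\underline M]^\intercal$. By \cite[Proposition 3.2]{ST} and its proof, $A$ is skew-adjoint and has a compact inverse. We denote by $\T$ the unitary group which it generates, and we set $\|z\|_s=\||A|^sz\|$.

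For $z\in W$ let
\[
\Sigma_\pm=w_\pm(0)+w_\pm(2r_\pm)=2\zeta(\pm l),\qquad \Delta_\pm=w_\pm(0)-w_\pm(2r_\pm)=\pm\frac2c\,q(\pm l).
\]
The conditions at the walls say that $w_\pm$ is continuous at $\theta=r_\pm$. The other conditions defining $W$ read
\begin{equation}\label{finite}
\qi=\frac c4(\Delta_+-\Delta_-),\qquad \eta=-\frac c{4l}(\Delta_++\Delta_-),\qquad
\delta=-\frac c{4l}\Big(\int_0^{2a}w_-+\int_0^{2b}w_+\Big).
\end{equation}
Hence $z\mapsto(w_-,w_+)$ is an isomorphism from $W$ onto $H^1(0,2a)\times H^1(0,2b)$. Similarly, $z\mapsto(w_-,w_+,\qi,\eta)$ is an isomorphism from $X$ onto $L^2\times L^2\times\C^2$.

Given $y_\pm\in H^1(-2r_\pm,\tau)$, let $z(t)\in W$ be the state with profiles $\theta\mapsto y_\pm(t-\theta)$, for $0\leq t\leq\tau$. We call $z$ the \emph{path defined by $y_\pm$}, and we put
\[
v_\pm(t)=\dot\Delta_\pm+\beta\Sigma_\pm=\dot y_\pm(t)-\dot y_\pm(t-2r_\pm)+\beta\big(y_\pm(t)+y_\pm(t-2r_\pm)\big).
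\]

\begin{prop}\label{paths}
\begin{enumerate}
\item If $v_-=v_+$ on $(0,\tau)$, then the path defined by $y_\pm$ solves $\dot z=Az+Bu$, where $u\in L^2(0,\tau)$ is given by
\begin{equation}\label{newton}
u=\underline M\dot\eta+2\rho gl\,\delta-\frac{\rho gl}2(\Sigma_++\Sigma_-).
\end{equation}
\item Conversely, for $z(0)\in W$ and $u\in L^2(0,\tau)$, the solution of $\dot z=Az+Bu$ is such a path, with $v_-=v_+$ and $\|y_\pm\|_{H^1}\leq C_\tau(\|z(0)\|_1+\|u\|_{L^2})$.
\end{enumerate}
\end{prop}

\begin{proof}
Every path belongs to $C([0,\tau];W)\cap H^1(0,\tau;X)$. The two partial differential equations in \eqref{model} are equivalent to $\partial_tw_\pm+\partial_\theta w_\pm=0$, so they hold, and \eqref{finite} gives $\dot\delta=\eta$. By \eqref{finite} and the definition of $\beta$, the equation for $\qi$ is $v_-=v_+$. Newton's law is \eqref{newton}. This proves (1).

For (2), the initial state prescribes $y_\pm$ on $[-2r_\pm,0]$. The equations $v_-=v_+$, \eqref{newton} and $\dot\delta=\eta$ can be solved for $\dot\Delta_+-\dot\Delta_-$, $\dot\Delta_++\dot\Delta_-$ and $\dot\delta$. On successive intervals of length $2\min(a,b)$ the delayed terms are known, so we obtain a linear system of ordinary differential equations for $(y_-,y_+,\delta)$ with a source in $L^2$. Its solution is of class $H^1$ and satisfies the stated bound. The last formula in \eqref{finite} is preserved because $\dot\delta=\eta$. We conclude by (1) and the uniqueness of solutions.
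\end{proof}

\section{Spectral analysis and resonant frequencies}\label{sec3}

\subsection{An orthogonal basis}
We have $\Lambda=\{\pm\lambda_j\mid j\geq0\}$, where
\begin{equation}\label{lamj}
a\lambda_j=j\pi+\vartheta_j,\qquad \vartheta_j=\arctan\frac\beta{\lambda_j}\sim\frac{a\beta}{\pi j}\quad(j\to\infty).
\end{equation}
A real number $\lambda$ belongs to $\Lambda$ if and only if
\begin{equation}\label{char}
e^{2\ii a\lambda}=\frac{\ii\lambda-\beta}{\ii\lambda+\beta}.
\end{equation}
We use Ingham's theorem in the form due to Haraux \cite{Haraux}; see also \cite[Chapter 4]{KL}.

\begin{thm}[Ingham, Haraux]\label{ingham}
Let $\Omega\subset\R$ be locally finite. Assume that, apart from finitely many exceptions, its consecutive points are at distance at least $\gamma>0$. For every bounded interval $J$, the map $f\mapsto(\widehat f(\omega))_{\omega\in\Omega}$ is bounded from $L^2(J)$ to $\ell^2(\Omega)$. It is onto if $|J|>2\pi/\gamma$.
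\end{thm}

For $r>0$, $f\in H^1(0,2r)$ and $\lambda\in\Lambda$, let
\[
E_r(f,\lambda)=\int_0^{2r}f'(\theta)e^{\ii\lambda\theta}\dd\theta+\frac{\beta}{\beta+\ii\lambda}\big(f(0)+f(2r)\big).
\]
Then $d_\lambda(z)=E_a(w_-,\lambda)-E_b(w_+,\lambda)$.

\begin{prop}\label{basis}
The functions $e_\lambda(\theta)=\frac{\ii}{\lambda}e^{-\ii\lambda\theta}$, $\lambda\in\Lambda$, form an orthogonal basis of $H^1(0,2a)$ for the equivalent inner product
\[
(f,k)=\int_0^{2a}f'\,\overline{k'}\dd\theta+\frac\beta2\big(f(0)+f(2a)\big)\overline{\big(k(0)+k(2a)\big)}.
\]
We have $(f,e_\lambda)=E_a(f,\lambda)$ and $(e_\lambda,e_\lambda)=\nu_\lambda$. Consequently, $z\mapsto(w_+,(d_\lambda(z))_{\lambda\in\Lambda})$ is an isomorphism from $W$ onto $H^1(0,2b)\times\ell^2(\Lambda)$.
\end{prop}

\begin{proof}
Consider the operator $f\mapsto f'$ in $H^1(0,2a)$, defined on those $f\in H^2$ for which $f'(0)-f'(2a)=\beta(f(0)+f(2a))$. On this domain,
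\[
2\operatorname{Re}(f',f)=|f'(2a)|^2-|f'(0)|^2+\operatorname{Re}\Big[\big(f'(0)+f'(2a)\big)\overline{\big(f'(0)-f'(2a)\big)}\Big]=0.
\]
The operator is onto, since the constant of integration can be chosen to satisfy the boundary condition. It is therefore skew-adjoint, with compact resolvent. Its eigenvalues are simple and its eigenfunctions are the $e_\lambda$. By \eqref{char}, $\overline{e_\lambda(0)+e_\lambda(2a)}=2/(\beta+\ii\lambda)$, which gives the two formulas. The last assertion follows because $w_+\mapsto(E_b(w_+,\lambda))_\lambda$ is bounded into $\ell^2(\Lambda)$, by Theorem \ref{ingham}.
\end{proof}

Integrating by parts and using \eqref{char}, we obtain for $z\in W$
\begin{equation}\label{dD}
d_\lambda(z)=\ii\lambda D_\lambda(z)-\sigma_\lambda w_+(2b),\qquad
D_\lambda(z):=\widehat{w_+}(\lambda)-\widehat{w_-}(\lambda)+\frac{4\qi}{c(\beta+\ii\lambda)}.
\end{equation}
The functionals $D_\lambda$ are bounded on $X$, uniformly in $\lambda$. We denote by $z^\lambda\in W$ the state with $w_-(\theta)=e^{-\ii\lambda\theta}$ and $w_+=0$. By Proposition \ref{basis},
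\begin{equation}\label{test}
d_\lambda(z^\lambda)=-\ii\lambda\nu_\lambda,\qquad D_\lambda(z^\lambda)=-\nu_\lambda,\qquad d_\mu(z^\lambda)=D_\mu(z^\lambda)=0\quad(\mu\neq\lambda).
\end{equation}

\subsection{Small divisors}
\begin{lem}\label{small}
Let $a\neq b$ and $\xi=(b-a)/a$.
\begin{enumerate}
\item For infinitely many $j$ we have $|\sigma_{\lambda_j}|\leq C(1+|\xi|)/j$, where $C$ depends only on $a$ and $\beta$.
\item Let $\xi\in\Q$ have denominator $n_-$ in lowest terms. For large $j$, $|\sigma_{\lambda_j}|$ is comparable to $1/j$ if $n_-$ divides $j$, and to $1$ otherwise.
\item The set $\Lambda_1=\{\lambda\in\Lambda\mid|\sigma_\lambda|\leq\lambda^{-2}\}$ is finite, or the distances between its consecutive points tend to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lamj}, $|\sigma_{\lambda_j}|=2|\sin(\pi\xi j+\xi\vartheta_j)|$. This gives (2), and also (1), since $\dist(\xi j,\Z)\leq1/j$ infinitely often by Dirichlet's theorem. If $\xi\in\Q$, then $\Lambda_1$ is finite by (2). Suppose that, for some $k\geq1$, both $\lambda_j$ and $\lambda_{j+k}$ belong to $\Lambda_1$ for infinitely many $j$. Along these $j$, the distances from $\xi j$ and $\xi(j+k)$ to $\Z$ tend to zero. Hence $\xi k\in\Z$ and $\xi\in\Q$, a contradiction. This proves (3).
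\end{proof}

\subsection{The number of resonant frequencies}
Let $a\neq b$. By \eqref{char}, the positive resonant frequencies are the numbers $n\pi/|b-a|$, where $n$ is a positive integer such that
\begin{equation}\label{expo}
(n-\gamma)Z^n=\epsilon\,(n+\gamma),
\end{equation}
with $\epsilon=1$, $Z=e^{2\pi\ii a/|b-a|}$ and $\gamma=\ii\beta|b-a|/\pi$. Allowing both signs costs nothing.

\begin{prop}\label{two}
Let $Z,\gamma\in\C\setminus\{0\}$ and $\epsilon=\pm1$. Then \eqref{expo} has at most two solutions in positive integers. It has at most one if $Z$ is a root of unity.
\end{prop}

Step 1 below is close to an argument of Cyr \cite{Cyr}. We also use the following standard facts about the absolute logarithmic Weil height ${\rm h}$; see \cite[Chapter 1]{BG}. For an algebraic number $x$ and $n\geq1$, we have ${\rm h}(\pm x^n)=n\,{\rm h}(x)$. If $x$ is not an algebraic integer, then ${\rm h}(x)\geq\log2/[\Q(x):\Q]$. For positive integers $P,Q$ with $Qx+P\neq0$, the triangle inequality at each place gives
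\[
{\rm h}\Big(\frac{Px+Q}{Qx+P}\Big)\leq{\rm h}(x)+\log(P+Q).
\]

\begin{proof}
Every solution $n$ satisfies $n\neq\pm\gamma$, $Z^n\neq\pm1$ and
\begin{equation}\label{gam}
\gamma=n\,\frac{\epsilon Z^n-1}{\epsilon Z^n+1}.
\end{equation}
Hence two solutions $n<n'$ satisfy $Z^{n'-n}\neq1$ and
\begin{equation}\label{pair}
(n'-n)(Z^{n'+n}-1)+\epsilon(n'+n)Z^n(Z^{n'-n}-1)=0.
\end{equation}
For a prime $p$, the letter $v$ denotes a valuation extending the $p$-adic one, with $v(p)=1$.

\emph{Step 1: roots of unity.} If $x\neq1$ is a root of unity, then $v(x-1)$ equals $1/(p^{k-1}(p-1))$ when $x$ has order $p^k$, and it is zero otherwise. So $v(x-1)$ lies in $[0,1)$ for odd $p$ and in $[0,1]$ for $p=2$. Suppose that $Z$ is a root of unity and that $n<n'$ are solutions. By \eqref{pair}, the rational number $(n'+n)/(n'-n)>1$ has valuation $0$ at every odd prime and at most $1$ at $p=2$. It thus equals $2$, and $n'=3n$. Now \eqref{pair} becomes $(Z^{2n}-1)(Z^n+\epsilon)^2=0$, contradicting $Z^n\neq\pm1$.

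\emph{Step 2: a number field.} Suppose from now on that $n_1<n_2<n_3$ are solutions. If $k$ is their greatest common divisor, we replace $(n_j,Z,\gamma)$ by $(n_j/k,Z^k,\gamma/k)$, so we may assume $k=1$. Let $d=\gcd(n_1,n_2)$, $k_1=n_1/d$, $k_2=n_2/d$ and $K=\Q(Z^d)$. By \eqref{pair},
\begin{equation}\label{deg}
[K:\Q]\leq k_1+k_2.
\end{equation}
By \eqref{gam} we have $\gamma\in K$, and hence $Z^{n_3}\in K$. Since $\gcd(d,n_3)=1$, we get $K=\Q(Z)$.

\emph{Step 3: all conjugates of $Z$ have modulus one.} Every embedding of $K$ in $\C$ preserves the three equations, so it suffices to prove that $|Z|=1$. Suppose that $|Z|=e^\mu$ with $\mu\neq0$. Taking moduli in \eqref{expo} gives
\[
\tanh(\mu n_j)=\frac{2n_j\operatorname{Re}\gamma}{n_j^2+|\gamma|^2}\qquad(j=1,2,3).
\]
So $\operatorname{Re}\gamma\neq0$, and $\mu n\coth(\mu n)$ agrees with an affine function of $n^2$ at three points. This is impossible, because
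\[
x\coth x=1+\sum_{k\geq1}\frac{2x^2}{x^2+k^2\pi^2}
\]
is a strictly concave function of $x^2$.

\emph{Step 4: the solutions are far apart.} By Step 1, $Z$ is not a root of unity. By Step 3 and Kronecker's theorem, it is not an algebraic integer. Choose $p$ and $v$ with $v(Z)=-t<0$. Then
\[
v(n_j+\gamma)=v(n_j-\gamma)-n_jt<v(n_j-\gamma).
\]
Taking the sum and the difference of $n_j+\gamma$ and $n_j-\gamma$, we find $v(2n_j)=v(2\gamma)=v(n_j+\gamma)$. Thus the three numbers $v(n_j)$ are equal. They vanish, since the $n_j$ have no common factor. Therefore $v(n_j-\gamma)=v(2)+n_jt$, and so
\[
v(n_2-n_1)=v(2)+n_1t,\qquad v(n_3-n_2)=v(2)+n_2t.
\]
In particular $n_1t$ and $n_2t$ are integers, so that $dt$ is a positive integer. Since $p\nmid d$, we obtain
\[
v(k_2-k_1)\geq v(2)+k_1,\qquad v(n_3-n_2)\geq v(2)+k_2.
\]
If $p=2$, then $k_2\geq k_1+2^{k_1+1}\geq5k_1$ and $n_3-n_2\geq2^{k_2+1}$. If $p\geq3$, then $k_2\geq k_1+3^{k_1}\geq4k_1$ and $n_3-n_2\geq3^{k_2}$. In both cases, writing $n_3-n_1=2^x$, we have
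\begin{equation}\label{far}
k_2\geq4k_1,\qquad x\geq6,\qquad k_2\leq x-1.
\end{equation}

\emph{Step 5: the height.} Equations \eqref{expo} and \eqref{gam} give
\[
\epsilon Z^{n_3}=\frac{(n_3+n_1)\,\epsilon Z^{n_1}+(n_3-n_1)}{(n_3-n_1)\,\epsilon Z^{n_1}+(n_3+n_1)}.
\]
Hence $(n_3-n_1)\,{\rm h}(Z)\leq\log(2n_3)$. As $n_1\leq n_3/4$, we have $2n_3\leq2^{x+2}$. Combining this with ${\rm h}(Z)\geq\log2/[K:\Q]$, \eqref{deg} and \eqref{far}, we arrive at
\[
2^x\leq\tfrac54(x-1)(x+2).
\]
At $x=6$ this reads $64\leq50$. For $x\geq6$, the logarithmic derivative of the right side is less than $\log2$. So the inequality is false, and the proof is complete.
\end{proof}

\begin{rmk}
The case $\epsilon=-1$, $Z=e^{2\ii x}$, $\gamma=-\ii\cot x$ of \eqref{expo} is the equation $\tan(nx)=n\tan x$, which always has the solution $n=1$. Hence a given $x\in(0,\pi/2)$ solves it for at most one integer $n>1$. This is Conjecture 2 in the arXiv version of Gutkin's paper \cite{Gutkin} on capillary floating.
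\end{rmk}

\section{Reachability of the linearized system}\label{sec4}

\subsection{Reduction to a moment problem}
For a path as in Section \ref{sec2}, we have
\[
E_{r_\pm}(w_\pm,\lambda)=-\int_{t-2r_\pm}^t\dot y_\pm(t')e^{\ii\lambda(t-t')}\dd t'+\frac{\beta\,\Sigma_\pm}{\beta+\ii\lambda}.
\]
Differentiating and using \eqref{char}, we get
\[
\Big(\frac{\rm d}{{\rm d}t}-\ii\lambda\Big)E_{r_\pm}(w_\pm,\lambda)=-\frac{\ii\lambda}{\beta+\ii\lambda}\,v_\pm+\big(e^{2\ii r_\pm\lambda}-e^{2\ii a\lambda}\big)\,\dot y_\pm(t-2r_\pm).
\]
By Proposition \ref{paths}, every solution with $z(0)\in W$ therefore satisfies, whatever the control,
\begin{equation}\label{key}
\Big(\frac{\rm d}{{\rm d}t}-\ii\lambda\Big)d_\lambda(z(t))=-\sigma_\lambda\,\dot y_+(t-2b)\qquad(\lambda\in\Lambda).
\end{equation}

\begin{prop}\label{moment}
Let $\tau>0$. Then $z\in\Ran\Phi_\tau$ if and only if $z\in W$ and $w_+$ has an extension $Y\in H^1(0,\infty)$ which vanishes on $[\tau,\infty)$ and satisfies
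\begin{equation}\label{mom}
d_\lambda(z)=\sigma_\lambda\int_0^\infty Y'(2b+\theta)e^{\ii\lambda\theta}\dd\theta\qquad(\lambda\in\Lambda).
\end{equation}
\end{prop}

\begin{proof}
If $z=\Phi_\tau u$, then $z\in W$ by Proposition \ref{paths}, and $y_\pm(t)=0$ for $t\leq0$. Integrating \eqref{key} gives \eqref{mom} with $Y(\theta)=y_+(\tau-\theta)$, extended by zero.

Conversely, given $Y$, set $y_+(t)=Y(\tau-t)$. Solve the delay equation $v_-=v_+$ for $y_-$, with $y_-=0$ for $t\leq0$, on successive intervals of length $2a$. The solution is of class $H^1$. Define $u$ by \eqref{newton}. By Proposition \ref{paths} and the first part of the proof, $\Phi_\tau u$ has the same profile $w_+$ and the same coefficients $d_\lambda$ as $z$. Hence $\Phi_\tau u=z$, by Proposition \ref{basis}.
\end{proof}

\subsection{Symmetric case}
\begin{cor}\label{sym}
If $L=L'$, then for every $\tau>0$
\[
\Ran\Phi_\tau=\{z\in W\cap S\mid w_+(\theta)=0\text{ whenever }\tau\leq\theta\leq2a\}.
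\]
In particular, $\Ran\Phi_\tau=W\cap S$ if and only if $\tau>2a$.
\end{cor}

\begin{proof}
Here $\sigma_\lambda=0$ and $d_\lambda(z)=(w_--w_+,e_\lambda)$. So \eqref{mom} says that $w_-=w_+$, that is, $z\in S$. An extension $Y$ vanishing on $[\tau,\infty)$ exists exactly under the stated condition.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{moment} and Theorem \ref{ingham} show that $\Ran\Phi_\tau\subset\Rr$ for every $\tau$.

(1) Let $z\in\Rr$ and let $p$ be admissible. The gaps of $\Lambda\cup\{0\}$ tend to $\pi/a$, and $\tau-2b>2a$. By Theorem \ref{ingham} there exists $f\in L^2(0,\tau-2b)$ with $\widehat f(0)=-w_+(2b)$ and $\widehat f(\lambda)=p_\lambda$ on $\Lambda$. Extend $f$ by zero and set $Y(2b+\theta)=w_+(2b)+\int_0^\theta f$. Then Proposition \ref{moment} applies.

(2) Let $G\in H^1(0,2a)$ satisfy $G(0)=w_+(2b)$ and $G(2a)=0$. Since $(1,e_\lambda)=2\beta/(\beta+\ii\lambda)$, we have
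\[
\int_0^{2a}G'(\theta)e^{\ii\lambda\theta}\dd\theta=\big(G-\tfrac12w_+(2b),\,e_\lambda\big).
\]
By Proposition \ref{basis}, these integrals equal $p_\lambda$ for all $\lambda$ if and only if $G=G_p$. We apply this to $G=Y(2b+\cdot)$, whose boundary values are as above because $\tau\leq\tau_*$. The condition of Proposition \ref{moment} becomes the condition in (2).

(3) For $\tau=\tau_*$, the condition in (2) is the vanishing of
\[
F_1=G_p(0)-w_+(2b),\qquad F_2=G_p(2a).
\]
By \eqref{char}, $e^{2\ii a\lambda}\neq\pm1$, so the vectors $(1,e^{-2\ii a\lambda})$ and $(1,e^{2\ii a\lambda})$ are independent for every $\lambda\in\Lambda$. If $\lambda\in\Lambda_0$, then $p_\lambda$ and $p_{-\lambda}$ are free, and we can choose them so that $F_1=F_2=0$. If $\Lambda_0=\emptyset$, then $F_1$ and $F_2$ are linear functionals on $\Rr$, and \eqref{test} gives
\begin{equation}\label{Fz}
F_1(z^\lambda)=\frac1{\sigma_\lambda},\qquad F_2(z^\lambda)=\frac{e^{-2\ii a\lambda}}{\sigma_\lambda}.
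\end{equation}
Hence they are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
(1) The set $\Lambda_0$ is symmetric and does not contain $0$. Proposition \ref{two} thus gives $\#\Lambda_0\in\{0,2,4\}$, and $\#\Lambda_0\leq2$ if $b/a\in\Q$. All three values occur:
\begin{itemize}
\item If $b=2a$, then $|\sigma_\lambda|=2|\sin(a\lambda)|\neq0$ on $\Lambda$, so $\Lambda_0=\emptyset$.
\item If $a=\pi/(4\beta)$ and $b=5a$, then $\beta\in\Lambda_0$, so $\Lambda_0=\{\pm\beta\}$.
\item Let $t=\sqrt{2\sqrt{10}-5}$ and $x=\arctan t$. Since $t^4+10t^2=15$, we have $4\tan(4x)=\tan x$. For $a=tx/\beta$ and $b=a+\pi t/\beta$, both $\beta/t$ and $4\beta/t$ are resonant.
\end{itemize}

By Proposition \ref{basis} and the density of finitely supported sequences, $\Rr$ is dense in $\{z\in W\mid d_\lambda(z)=0\text{ for }\lambda\in\Lambda_0\}$. By \eqref{dD}, this space is the intersection of $W$ with $\bigcap_{\lambda\in\Lambda_0}\ker D_\lambda$. The latter is closed and of finite codimension in $X$, and $W$ is dense in $X$. It follows that
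\begin{equation}\label{closure}
\Nn^\perp=\overline{\Rr}=\bigcap_{\lambda\in\Lambda_0}\ker D_\lambda.
\end{equation}
The $D_\lambda$ are independent by \eqref{test}, so $\dim\Nn=\#\Lambda_0$. We record for later use that, by \eqref{key}, $D_\lambda(\T_tz)=e^{\ii\lambda t}D_\lambda(z)$ for $\lambda\in\Lambda_0$. Hence $\Nn$ is spanned by eigenvectors of $A$, with eigenvalues $\ii\lambda$, $\lambda\in\Lambda_0$.

(2) \emph{The case $\tau\geq\tau_*$.} By Theorem \ref{main}, only the case $\tau=\tau_*$, $\Lambda_0=\emptyset$ needs a proof. Let $\phi\in X$ be orthogonal to $\Ran\Phi_{\tau_*}=\ker F_1\cap\ker F_2$. Then $\langle\cdot,\phi\rangle_X=C_1F_1+C_2F_2$ on $\Rr$, for some $C_1,C_2\in\C$. By \eqref{Fz} and \eqref{char},
\[
\sigma_\lambda\langle z^\lambda,\phi\rangle_X=C_1+C_2-\frac{2\ii\beta\,C_2}{\lambda+\ii\beta}.
\]
As $\lambda\to\infty$, the profile of $z^\lambda$ tends weakly to zero in $L^2$, and $\Delta_-=1-e^{-2\ii a\lambda}\to0$. Hence $z^\lambda\to0$ weakly in $X$. Along the sequence given by Lemma \ref{small}(1), the left side is therefore $o(1/\lambda)$. This forces $C_1=C_2=0$. So $\phi\in\Nn=\{0\}$.

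\emph{The case $\tau<\tau_*$.} The reachable spaces increase with time, so we may assume $\tau>2b$. Let $J$ be a compact interval of positive length in $(\tau-2b,2a)$. By Lemma \ref{small}(3) and Theorem \ref{ingham}, there is $f\in L^2(J)$ with $\widehat f(0)=1$ and $\widehat f=0$ on $\Lambda_1$. Mollifying $f$ and taking derivatives, we obtain an infinite-dimensional space of functions $\varphi\in C_c^\infty(\tau-2b,2a)$ with $\widehat\varphi=0$ on $\Lambda_1$. For such a $\varphi$, Proposition \ref{basis} gives
\[
\varphi(\theta)=\sum_{\lambda\in\Lambda\setminus\Lambda_1}\frac{\widehat\varphi(\lambda)}{\nu_\lambda}e^{-\ii\lambda\theta}.
\]
Since $\widehat\varphi$ decays rapidly and $|\sigma_\lambda|>\lambda^{-2}$ outside $\Lambda_1$, the series
\[
F_\varphi=\sum_{\lambda\in\Lambda\setminus\Lambda_1}\frac{\overline{\widehat\varphi(\lambda)}}{\nu_\lambda\sigma_\lambda}\,D_\lambda
\]
defines a bounded functional on $X$. By \eqref{test}, it vanishes only if $\varphi=0$. Now let $z\in\Ran\Phi_\tau$. From \eqref{dD} and an integration by parts in \eqref{mom},
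\[
D_\lambda(z)=-\sigma_\lambda\int_0^{\tau-2b}Y(2b+\theta)e^{\ii\lambda\theta}\dd\theta.
\]
Hence $F_\varphi(z)=-\int_0^{\tau-2b}Y(2b+\theta)\overline{\varphi(\theta)}\dd\theta=0$. Thus $\Ran\Phi_\tau$ is annihilated by an infinite-dimensional space of bounded functionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regul}]
(1) Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and let
\[
Q_\lambda z=\int_0^1\chi(t)e^{-\ii\lambda t}\,\T_tz\dd t.
\]
This operator multiplies an eigenvector of $A$ with eigenvalue $\ii\omega$ by $\widehat\chi(\omega-\lambda)$. The function $\widehat\chi$ decays rapidly, and $\Lambda$ is separated and does not contain $0$. Expanding in eigenvectors, we get for $s\geq1$
\begin{equation}\label{Q}
\sum_{\lambda\in\Lambda}|\lambda|^{2s-2}\|Q_\lambda z\|_1^2\leq C\|z\|_s^2,\qquad \|Q_\lambda z\|_s\leq C|\lambda|^{s-1}\|z\|_1.
\end{equation}
Integrating \eqref{key} along the free solution $\T_tz$, with $z\in W$, gives
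\begin{equation}\label{split}
d_\lambda(z)=d_\lambda(Q_\lambda z)+\sigma_\lambda R_\lambda(z),\qquad
R_\lambda(z)=\int_0^1e^{-\ii\lambda t}\,\dot y_+(t-2b)\Big(\int_t^1\chi\Big)\dd t.
\end{equation}
By Proposition \ref{paths} and Theorem \ref{ingham}, $\sum_\lambda|R_\lambda(z)|^2\leq C\|z\|_1^2$. Also $|d_\lambda(z)|\leq C\|z\|_1$, uniformly in $\lambda$.

Assume \eqref{dioph}, so that $|\sigma_\lambda|^{-1}\leq C|\lambda|^{s-1}$ outside $\Lambda_0$. Let $z\in X_s\cap\Nn^\perp$. By \eqref{closure}, $d_\lambda(z)=0$ on $\Lambda_0$. By \eqref{Q} and \eqref{split}, the sequence $(d_\lambda(z)/\sigma_\lambda)_{\lambda\notin\Lambda_0}$ is square summable. Hence $z\in\Rr$.

Conversely, assume that $X_s\cap\Nn^\perp\subset\Rr$. By the uniform boundedness principle, $|d_\lambda(z)|\leq C|\sigma_\lambda|\,\|z\|_s$ on $X_s\cap\Nn^\perp$. Let $P$ be the orthogonal projection onto $\Nn^\perp$; it commutes with $A$. Take $z=\ii z^\lambda/(\lambda\nu_\lambda)$, so that $d_\lambda(z)=1$ and $\|z\|_1\leq C$. Since $\Nn$ is spanned by finitely many eigenvectors, $\|(I-P)Q_\lambda z\|_1\to0$ as $\lambda\to\infty$. Then \eqref{split} and \eqref{Q} give
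\[
1=d_\lambda(PQ_\lambda z)+o(1)+\sigma_\lambda R_\lambda(z),\qquad\text{whence}\qquad 1\leq C|\sigma_\lambda|\lambda^{s-1}+o(1).
\]
This is \eqref{dioph}. It fails for $s<2$ by Lemma \ref{small}(1).

(2) Lemma \ref{small}(2) gives \eqref{dioph} with $s=2$. For $k\geq1$ put $\mu_{\pm k}=\pm\lambda_{n_-k}$. The same lemma shows that $z\in W\cap\Nn^\perp$ belongs to $\Rr$ if and only if $(k\,d_{\mu_k}(z))_{k\neq0}\in\ell^2$. With $\omega_k=2k\pi/T$, we have $\mu_k-\omega_k=O(1/k)$, so
\[
\int_0^{2r_\pm}w_\pm'\big(e^{\ii\mu_k\theta}-e^{\ii\omega_k\theta}\big)\dd\theta=\ii(\mu_k-\omega_k)\int_0^{2r_\pm}\theta\,w_\pm'\,e^{\ii\omega_k\theta}\dd\theta+O(k^{-2}).
\]
After multiplication by $k$, this sequence is square summable. The function $e^{\ii\omega_k\theta}$ is $T$-periodic, and $\int_0^T\theta e^{\ii\omega_k\theta}\dd\theta=T/(\ii\omega_k)$. Hence \eqref{dlam} gives
\[
d_{\mu_k}(z)=\int_0^T\Big(\Psi'(\theta)-2\beta\jump\zeta\,\frac\theta T\Big)e^{\ii\omega_k\theta}\dd\theta+\frac{\varepsilon_k}k,\qquad(\varepsilon_k)\in\ell^2.
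\]
So $z\in\Rr$ if and only if the function in parentheses belongs to $H^1(0,T)$ and takes the same value at $0$ and at $T$. This is the stated condition.

(3) We follow the usual proof of the Jarn\'ik--Besicovitch theorem by mass transference. The set $\Lambda$ does not depend on $b$. Let $b_{j,n}=a+n\pi/\lambda_j$, with $j\geq1$ and $n\in\Z$. Then $|\sigma_{\lambda_j}|$ is comparable to $j\min_n|b-b_{j,n}|$. So $s_*(b)$ is the supremum of the $s$ for which $\min_n|b-b_{j,n}|<j^{-s}$ for infinitely many $j$.

For each $j$, a bounded interval contains $O(j)$ of the points $b_{j,n}$. The natural covering shows that $\{s_*>s'\}$ has dimension at most $2/s'$ for every $s'>2$. Hence $s_*=2$ almost everywhere. It also follows that, for $s>2$, the set $\{s_*\geq s\}$ has dimension at most $2/s$, and $\{s_*>s\}$ has zero $(2/s)$-dimensional Hausdorff measure.

For the lower bound we use the mass transference principle \cite[Theorem 3]{BV}, in the following form. Let $I$ be a compact interval, $x_i\in I$ and $\varrho_i\to0$. If almost every point of $I$ lies in infinitely many balls $B(x_i,\varrho_i)$, then for $0<t<1$ the points of $I$ lying in infinitely many balls $B(x_i,\varrho_i^{1/t})$ form a set of infinite $t$-dimensional Hausdorff measure. Take $I\subset(a,\infty)$. By Lemma \ref{small}(1), the hypothesis holds for the balls $B(b_{j,n},Cj^{-2})$ with centers in $I$. With $t=2/s$, we find that $\{s_*\geq s\}$ has infinite $(2/s)$-dimensional measure. So does $\{s_*=s\}$, by the previous paragraph.

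Finally, $s_*=\infty$ at every admissible $b$ in the dense $G_\delta$ set
\[
\bigcap_{J\geq1}\ \bigcup_{j\geq J,\ n\in\Z}B(b_{j,n},e^{-j}).\qedhere
\]
\end{proof}

\section{Conclusions, comments and open questions}\label{sec5}

We have found the reachable space of \eqref{model} for all positions of the body and all times. As an application, consider the feedback $u=-B^*z=-\eta/2$. For a centered body and symmetric data, it gives the decay rate $t^{-1/2}$ by \cite[Corollary 5.1]{ST}. The same rate holds for unequal commensurable lengths, although one more derivative is needed for reachability.

\begin{cor}
Let $L\neq L'$, and let $\T^{\rm cl}$ be the semigroup generated by $A-BB^*$. Then $\T_t^{\rm cl}z_0\to0$ if and only if $z_0\in\Nn^\perp$. If \eqref{dioph} holds, then
\[
\|\T_t^{\rm cl}z_0\|\leq C(1+t)^{-\frac1{2s-2}}\|z_0\|_1\qquad(z_0\in W\cap\Nn^\perp,\ t\geq0).
\]
In particular, the exponent is $1/2$ when $b/a\in\Q$. No exponent larger than $1/2$ is possible, for any $L\neq L'$.
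\end{cor}

\begin{proof}
By \eqref{closure} we have $\Ran B\subset\Nn^\perp$. So $\Nn$ and $\Nn^\perp$ are invariant, and $\T^{\rm cl}=\T$ on $\Nn$. An eigenvector of $A-BB^*$ with an imaginary eigenvalue is an eigenvector of $A$ annihilated by $B^*$. It is then orthogonal to all reachable states, so it lies in $\Nn$. As the resolvent is compact, the part of $A-BB^*$ in $\Nn^\perp$ has no spectrum on $\ii\R$. This contraction semigroup is therefore strongly stable on $\Nn^\perp$, by \cite{AB}. Let $R(\omega)=(\ii\omega-A+BB^*)^{-1}$ on $\Nn^\perp$. By \cite[Theorem 2.4]{BT}, the decay estimate with exponent $1/\alpha$ is equivalent to $\|R(\omega)\|=O(|\omega|^\alpha)$.

Assume \eqref{dioph}, so that $s\geq2$. Let $|\omega|$ be large, $z=R(\omega)f$ and $\varepsilon=\|f\|+(\|f\|\,\|z\|)^{1/2}$. The energy identity gives $|B^*z|^2\leq\|f\|\,\|z\|$, so $\Delta_++\Delta_-=O(\varepsilon)$. The last three components of the resolvent equation then give $\delta=O(\varepsilon)$ and
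\begin{equation}\label{res}
\Sigma_++\Sigma_-=O(|\omega|\varepsilon),\qquad \ii\omega\Delta_\pm+\beta\Sigma_\pm=O(|\omega|\varepsilon).
\end{equation}
The first two components give $w_\pm(\theta)=w_\pm(0)e^{-\ii\omega\theta}+O(\varepsilon)$, uniformly in $\theta$. Hence
\[
\big(1-m_\pm(\omega)\big)w_\pm(0)=O(\varepsilon),\qquad m_\pm(\omega):=\frac{\ii\omega-\beta}{\ii\omega+\beta}\,e^{-2\ii r_\pm\omega}.
\]
The functions $m_\pm$ are unimodular, and the derivatives of their phases are bounded and bounded away from zero. If $\lambda\in\Lambda$ is a point nearest to $\omega$, we deduce that
\[
|\sigma_\lambda|=|1-m_+(\lambda)|\leq|1-m_+(\omega)|+C|\omega-\lambda|\leq|1-m_+(\omega)|+C|1-m_-(\omega)|.
\]
By \eqref{dioph}, one of $w_\pm(0)$ is $O(|\omega|^{s-1}\varepsilon)$, and so is the corresponding $\Sigma_\pm$. Since $s\geq2$, \eqref{res} extends this bound to both $\Sigma_\pm$ and both $\Delta_\pm$. Thus $\|z\|\leq C|\omega|^{s-1}\varepsilon$, which gives $\|R(\omega)\|\leq C|\omega|^{2s-2}$.

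For the last assertion we argue as in \cite{CPSST}. Let $\phi\in\Nn^\perp$ be a unit eigenvector of $A$, with eigenvalue $\ii\omega$. Its profiles are multiples of $e^{-\ii\omega\theta}$, so $|\Sigma_\pm|\leq C$, and Newton's law gives $|B^*\phi|\leq C/|\omega|$. Moreover, $R(\omega)BB^*\phi=\phi$. The energy identity for the adjoint gives $\|R(\omega)B\|^2\leq\|R(\omega)\|$. Hence $\|R(\omega)\|\geq|B^*\phi|^{-2}\geq\omega^2/C$ along the eigenvalues.
\end{proof}

Several questions remain open. We have not shown that the exponent $1/(2s-2)$ is optimal when $s_*>2$. If the bottom of the body is not even, the two sides of the tank have different constants $\beta$, and Proposition \ref{two} no longer counts the resonances. Finally, all our results concern the linearized model. It would be interesting to know whether the loss of regularity in Theorem \ref{regul} persists for the nonlinear equations of \cite{ST}.

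\end{document}
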